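\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\r{\rho}
\def\s{\sigma}
\def\om{\omega}
\def\Z{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\E{{\bf E\,}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\tC{\tau_{\rm C}}
\def\tG{\tau_{\rm G}}
\def\tQ{\tau_{\rm Q}}
\def\iC{i_{\rm C}}
\def\iG{i_{\rm G}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\brac}[1]{\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The quantum satisfiability threshold of random XOR games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
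We consider random XOR games with $k\ge3$ players and $n$ questions per player. We prove that for every $k$ the threshold for a perfect quantum strategy is the same as the threshold for a perfect classical strategy, as conjectured by Bene Watts, Helton and Zhao.

If the clauses arrive one at a time, entanglement postpones unsatisfiability by a number of clauses that is bounded in probability, and we find its limiting distribution. For three players the delay is positive with limiting probability about $0.428$. With high probability, every game in the process that has a perfect commuting-operator strategy can be won with a $k$-qubit GHZ state. For $k\ge4$ this is known to be false for general games.
\end{abstract}

\section{Introduction}

Fix $k\ge3$ and let $V=V_1\cup\dots\cup V_k$, where the $V_\a$ are disjoint sets of $n$ {\em questions}. A {\em clause} $c$ consists of a question $q_\a(c)\in V_\a$ for each $\a\in[k]$, and a bit $s_c$. A list of clauses defines an {\em XOR game} for $k$ players. A referee picks a clause $c$ from the list uniformly at random and sends $q_\a(c)$ to player $\a$. Each player answers with one bit, and they win if the answers add to $s_c$ modulo 2. Let $c_1,c_2,\dots$ be independent uniformly random clauses, and let $G_m$ be the game formed by the first $m$ of them.

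The {\em classical value} $\om(G)$ is the best winning probability when each answer is a function of the question received. A {\em commuting-operator strategy} consists of a unit vector $\psi$ in a Hilbert space of any dimension, and self-adjoint unitaries $X_q$, $q\in V$, such that the operators of different players commute. It loses on clause $c$ with probability
\begin{equation}\label{lose}
\tfrac14\|Y_c\psi-\psi\|^2,\qquad\text{where }\;Y_c=(-1)^{s_c}\prod_{\a}X_{q_\a(c)}.
\end{equation}
The supremum of the winning probabilities of these strategies is $\om^*(G)$. A strategy is {\em perfect} if it always wins, and $G$ is a {\em pseudotelepathy game} if $\om(G)<1=\om^*(G)$.

Let $A$ be the clause-question incidence matrix of $G$, with rows $A_c$. A {\em dependency} is a row vector $y$ with $yA=0$. We consider dependencies over $\Z$ and modulo powers of 2, and call $y$ {\em odd} if $y\cdot s\equiv1\pmod 2$. Thus $\om(G)=1$ if and only if there is no odd dependency modulo 2.

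In a {\em GHZ strategy} (called a MERP strategy in \cite{BHKN}) each player holds one qubit of the state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, and
\[
X_q=\begin{pmatrix}0&e^{-i\pi z_q}\\ e^{i\pi z_q}&0\end{pmatrix}
\]
for some real $z_q$. It is perfect if and only if $Az\equiv s\pmod 2$. By Smith normal form, such a $z$ exists if and only if there is no odd dependency over $\Z$, see \cite{BHKN}.

The random game $G_m$ was studied by Bene Watts, Harrow, Kanwar and Natarajan \cite{BHKN}, who found a constant $C_k$ such that $\om^*(G_m)<1$ w.h.p. for $m\ge C_kn$. Bene Watts, Helton and Zhao \cite{BHZ} ran experiments with $k=3$, and conjectured that the property $\om^*=1$ has a sharp threshold which coincides with the classical one. They also observed that the largest probability of pseudotelepathy, over all $m$, peaks at about $0.14$ near $n=38$ and then falls. Hughes and Helton \cite{HH} determined the classical threshold. It agrees with the threshold for random $k$-XORSAT, for which see Dubois and Mandler \cite{DM}, and Pittel and Sorkin \cite{PS}.

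Let $\l>0$ be the solution of $\l(e^\l-1)/(e^\l-1-\l)=k$, and put
\begin{equation}\label{consts}
\k=\frac{\l}{(1-e^{-\l})^{k-1}},\qquad p=(1-e^{-\l})^k,\qquad \r=\frac{\l}{e^\l-1}.
\end{equation}
The classical threshold is at $m=\k n$. For $k=3,4,5$ we have $\k\approx2.7538,\;3.9071,\;4.9622$.

\begin{theorem}\label{TH1}
Let $k\ge3$ and $\e>0$. If $m\le(\k-\e)n$ then $\om(G_m)=\om^*(G_m)=1$ w.h.p., and if $m\ge(\k+\e)n$ then $\om^*(G_m)<1$ w.h.p. Moreover,
\[
\lim_{n\to\infty}\;\max_m\;\Pr(G_m\text{ is a pseudotelepathy game})=0.
\]
\end{theorem}

We deduce this from a hitting time result. Let $\tC,\tG,\tQ$ be the least $m$ for which, respectively, $\om(G_m)<1$, $G_m$ has no perfect GHZ strategy, and $\om^*(G_m)<1$. Then $\tC\le\tG\le\tQ$. The hitting times for finite-dimensional and for tensor product strategies lie between $\tG$ and $\tQ$.

We will see that $(k-1)\r<1$. Define a Poisson parameter
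\begin{equation}\label{phi}
\phi=\sum_{\ell\text{ odd}}\frac{\r^\ell\brac{(k-1)^\ell-(k-1)}}{2\ell}=\frac{\artanh((k-1)\r)-(k-1)\artanh\r}{2}.
\end{equation}
For integers $v,i\ge0$ let
\begin{equation}\label{pi}
\pi_v(i)=2^{-i(i+v)}\,\frac{\prod_{l>i}(1-2^{-l})}{\prod_{l=1}^{i+v}(1-2^{-l})},\qquad a(v)=\sum_{i\ge0}\pi_v(i)\,2^{-v-i}.
\end{equation}
Here $\pi_v(i)$ is the limiting probability that a uniform $K\times(K+v)$ matrix over $GF(2)$ has rank $K-i$, see \cite{Kol}.

\begin{theorem}\label{TH2}
Let $k\ge3$.
\begin{enumerate}[(i)]
\item W.h.p. $\tQ=\tG$.
\item $\tQ-\tC$ converges in distribution to the sum of $J$ independent geometric random variables on $\{1,2,\dots\}$ with success probability $p$. Here $J$ is the finite random variable defined in Section \ref{back}, and is independent of the summands. In particular,
\begin{equation}\label{result}
\lim_{n\to\infty}\Pr(\tQ=\tC)=\sum_{z\ge0}\frac{\phi^z}{z!}e^{-\phi}\sum_{u\ge1}(1-2^{-u})\,a(u+z).
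\end{equation}
\end{enumerate}
\end{theorem}

For $k=3$ we have $\phi\approx0.0301$, and \eqref{result} is about $0.572$. As $k\to\infty$ it tends to a limit of about $0.580$. So the process passes through a pseudotelepathy game with constant probability, although no fixed $m$ is likely to give one.

For $k=3$, Theorem \ref{TH2}(i) is already known, as Bene Watts and Helton \cite{BH} proved that every three-player XOR game with $\om^*=1$ has a perfect GHZ strategy. The location of the three-player threshold can be obtained by combining their theorem with \cite{HH} and counting the rows and columns of the 2-core. This route is not available for more players. A six-player game with $\om^*=1$ and no perfect GHZ strategy is given in \cite{BHKN}, and a four-player example is due to Tang, Zhu, Bai, Wang and Chen \cite{TZ}. To our knowledge the threshold is new for all $k\ge4$, while Theorem \ref{TH2}(ii) and the last statement of Theorem \ref{TH1} are new for all $k\ge3$. Our proof also recovers the classical threshold, without the interval arithmetic used in \cite{HH}.

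The proof rests on a gap in the sizes of the null vectors of the 2-core of $A$. The small ones are Poisson in number, and the large ones behave like those of a uniform random matrix. Cooper and Frieze \cite{CF} used this separation to find the co-rank distribution of 1-out hypergraphs over $GF(2)$, and we use it on both sides of $A$. In our case the small null vectors come from cycles of questions of degree two. These cycles appear in the work on XORSAT clusters by Achlioptas and Molloy \cite{AM}, and by Ibrahimi, Kanoria, Kraning and Montanari \cite{IKKM}. Counting dependencies in the 2-core follows \cite{Kol}, \cite{PS} and \cite{HH}. Grouping null vectors by their empirical distribution was used for regular graphs by Huang \cite{Hu} and M\'esz\'aros \cite{Me}.

{\bf Notation:} Limits are as $n\to\infty$, and implied constants may depend on $k$. An event holds {\em with high probability} (w.h.p.) if its probability tends to 1. We write $\Ent$ for entropy, $\KL$ for Kullback--Leibler divergence and $\Z_2$ for the 2-adic integers. Logarithms are natural, and $R=\lceil\log^2n\rceil$.

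\subsection*{Outline of the proof}
\begin{enumerate}
\item In Section \ref{refute} we give a rank condition over $GF(2)$ under which an odd integer dependency forces $\om^*<1$. This part is deterministic.
\item In Section \ref{core} we stop the process when its 2-core has $R$ more clauses than questions. W.h.p. this is shortly after $\tQ$.
\item In Section \ref{deps} we show that the dependencies of this core are large, and are equidistributed modulo every fixed power of 2.
\item In Section \ref{sols} we find all solutions of $Ax=0$ on the core. This verifies the rank condition, and shows that the co-ranks over $GF(2)$ and $\mathbb Q$ differ by a Poisson variable.
\item In Section \ref{joint} we delete clauses in reverse order of arrival. Each deleted core clause imposes an almost uniform linear condition on the dependencies, which leads to both theorems.
\end{enumerate}
The inequalities needed for the first moment calculations are proved in Section \ref{app}.

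\section{From integer dependencies to refutations}\label{refute}

We use the game group of \cite{BH}. Let $\Gamma_\a$ be the group generated by $V_\a$ with the relations $q^2=1$. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_k\times\langle\s\rangle$, where $\s$ has order two, and represent a clause by
\[
h_c=(q_1(c),\dots,q_k(c),\s^{s_c})\in\Gamma.
\]
A {\em refutation} is an identity $\s=h_{c_1}\cdots h_{c_\ell}$ in clauses of the game. It implies $\om^*<1$. Indeed, every strategy then has $Y_{c_1}\cdots Y_{c_\ell}=-I$, so that $\sum_i\|Y_{c_i}\psi-\psi\|\ge2$, and by \eqref{lose} some clause is lost with probability at least $1/\ell^2$.

Let $B$ be a set of clauses, $U$ the set of questions occurring in $B$, and $U_\a=U\cap V_\a$. We call $B$ {\em stiff} if every $x\in GF(2)^U$ which satisfies $A_Bx=0$ and vanishes on some $U_\a$ is constant on every $U_\b$.

A {\em cycle} of length $\ell\ge2$ in a set $C$ of clauses is a cyclic sequence $c_1,v_1,\dots,c_\ell,v_\ell$ of distinct clauses and distinct questions, such that $v_i$ occurs in $c_i$ and $c_{i+1}$ and in no other clause of $C$. The $v_i$ are the {\em links} of the cycle. Consecutive links lie in a common clause, and so belong to different players.

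\begin{theorem}\label{det}
Let $C$ be the disjoint union of a nonempty stiff set $B$ and the clause sets of some cycles in $C$. Suppose that every question of $C$, other than the links of these cycles, occurs in $B$. If $C$ has an odd integer dependency, then $C$ has a refutation.
\end{theorem}

\begin{proof}
Let $F_\a\le\Gamma_\a$ consist of the words of even length in $U_\a$. This is a free group with basis $uu_0$, $u\in U_\a\setminus\{u_0\}$, for any fixed $u_0\in U_\a$. Let $F=F_1\times\dots\times F_k\times\langle\s\rangle$, and let $H\le F$ consist of the words of even length in the $h_c$, $c\in B$.

On the elements of $\Gamma$ whose first $k$ coordinates have even length, define a homomorphism $\theta$ to $\Z^V\times GF(2)$ as follows. A word $u_1u_2\cdots u_{2l}$ in any coordinate contributes ${\bf 1}_{u_1}-{\bf 1}_{u_2}+\dots-{\bf 1}_{u_{2l}}$, and $\theta(\s)=(0,1)$. The kernel of $\theta$ on $F$ is $\prod_\a[F_\a,F_\a]$. Since $\theta(h_ch_{c'})=(A_c-A_{c'},s_c+s_{c'})$, we have
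\begin{equation}\label{thetaH}
\theta(H)=\Big\{(yA,\;y\cdot s):\;y\in\Z^B,\;\sum_cy_c=0\Big\}.
\end{equation}

\paragraph{Step 1: pairs of players.} We claim that
\begin{equation}\label{pair}
\text{for $\a\ne\b$ and $w\in F_\a$ there is $h\in H$ with $h_\a=w$ and $h_\b=1$.}
\end{equation}
Consider the bipartite graph on $U_\a\cup U_\b$ with edges $q_\a(c)q_\b(c)$, $c\in B$. The indicator of a component satisfies $A_Bx=0$ and vanishes on a third part. As $B$ is stiff, the graph is connected. If $c,c'$ have the same $\b$-question, then $h_ch_{c'}$ has $\b$-coordinate 1 and $\a$-coordinate $q_\a(c)q_\a(c')$. Multiplying such elements along a path gives \eqref{pair} for $w=uu'$, for any $u,u'\in U_\a$. These words generate $F_\a$, so \eqref{pair} follows. Path words of this kind are also used in \cite{BHKN} and \cite{BH}.

Now take $w_1,\dots,w_{k-1}\in F_\a$ and lift them by \eqref{pair}, using each $\b\ne\a$ once. The iterated commutator of the lifts has $\a$-coordinate $[w_1,\dots,w_{k-1}]$. Its other coordinates are trivial, including the last one, as $k-1\ge2$. (This is a standard device for subdirect products, see \cite{BM}.) Thus $H$ contains the $(k-1)$th term $T_\a$ of the lower central series of $F_\a$, for each $\a$.

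\paragraph{Step 2: the cycles.} Let $O$ be one of the given cycles, with even length $\ell$, and let $y_O$ be the vector with entries $1,-1,\dots,1,-1$ on $c_1,\dots,c_\ell$. Suppose that $v_\ell\in V_\a$ and $v_1\in V_\b$, so that $\a\ne\b$. In the $\a$-coordinate of $h_{c_2}\cdots h_{c_{\ell-1}}$ the links cancel in adjacent pairs, leaving a word $w\in F_\a$. By \eqref{pair} choose $h\in H$ with $h_\a=w^{-1}$ and $h_\b=1$, and put
\[
h_O=h_{c_1}\,h\,h_{c_2}\cdots h_{c_\ell}.
\]
Its $\a$-coordinate is $v_\ell w^{-1}wv_\ell=1$. In the other coordinates all links cancel in adjacent pairs, where for $v_1$ we use $h_\b=1$. So $h_O\in F$. Also $\theta(h_O)=(y_OA,\,y_O\cdot s)-\theta(h)$.

Let $H'\le F$ be generated by $H$ and the elements $h_O$. It suffices to prove that $\s\in H'$.

Let $y$ be an odd integer dependency of $C$. The columns of the links show that $y$ vanishes on each odd cycle and is a multiple of $y_O$ on each even cycle $O$. The columns of $V_1$ show that $\sum_cy_c=0$. So $y$ is an integer combination of the $y_O$ and a vector as in \eqref{thetaH}. Hence $(0,1)\in\theta(H')$, which means that
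\begin{equation}\label{almost}
\s w\in H'\quad\text{for some }w\in\prod_\a[F_\a,F_\a].
\end{equation}

\paragraph{Step 3: removing the commutators.} Suppose that $\s\notin H'$. The group $F/\prod_\a T_\a$ is finitely generated and nilpotent, and $\prod_\a T_\a\le H'$. By a theorem of Mal'cev, every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index, see \cite[Chapter 1]{Seg}. So $\s$ lies outside the image of $H'$ in some finite nilpotent quotient of $F$. That quotient and the image of $H'$ are the direct products of their Sylow subgroups, and $\s$ has order two. We may therefore take the quotient to be a 2-group. Let $P_\a$ be the image of $F_\a$ in it. The quotient map factors through $P=P_1\times\dots\times P_k\times\langle\s\rangle$, so $\s$ lies outside the image of $H'$ in $P$.

We claim that $H$ maps onto $\prod_{\b\ne\a}P_\b$, for each $\a$. If not, its image lies in a maximal subgroup, which has index two. So some nontrivial homomorphism $\prod_{\b\ne\a}F_\b\to GF(2)$ vanishes on the projection of $H$. It is obtained by pairing $\theta$ with a vector $x\in GF(2)^U$ that vanishes on $U_\a$ and is non-constant on some part. By \eqref{thetaH}, all entries of $A_Bx$ are equal. Adding 1 to $x$ on one part $U_\b$, $\b\ne\a$, if necessary, we obtain $A_Bx=0$. This contradicts stiffness, and proves the claim.

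Let $w_1,w_2\in P_\a$, and choose $\b,\g$ so that $\a,\b,\g$ are distinct. By the claim, the image of $H$ contains an element which equals $w_1$ in $P_\a$ and is trivial outside $P_\a$, $P_\b$ and $\langle\s\rangle$. It contains a similar element for $w_2$, with $\g$ in place of $\b$. Their commutator is $[w_1,w_2]\in P_\a$. Thus the image of $H$ contains $\prod_\a[P_\a,P_\a]$. By \eqref{almost} the image of $H'$ contains $\s$, a contradiction.
\end{proof}

\section{The 2-core near the threshold: Background}\label{core}

The {\em core} of a game is obtained by repeatedly deleting a question of degree at most one, together with the clause containing it, if there is one. Every dependency, over any ring, is supported on the core. The {\em excess} of a set of clauses is the number of clauses minus the number of questions occurring in them. Let the core of $G_m$ have $M$ clauses and $N_\a$ questions in $V_\a$, and write $\ex(m)=M-\sum_\a N_\a$.

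Deleting $c_m$ lowers the excess of the core by at most one, since each clause peeled afterwards takes a question with it. Hence $\ex(m)\le\ex(m-1)+1$, and $\ex(m)=\ex(m-1)$ if $c_m$ is not in the core of $G_m$.

We use the following result of Botelho, Wormald and Ziviani \cite{BWZ}. The statement for the individual parts is in \cite[Section 6.3]{HH}.

\begin{theorem}\label{size}
Let $m/n\to d$, where $d>\min_{\mu>0}\mu/(1-e^{-\mu})^{k-1}$, and let $\mu$ be the largest solution of $\mu/(1-e^{-\mu})^{k-1}=d$. Then, in probability, $M/n\to\mu(1-e^{-\mu})$ and $N_\a/n\to1-(1+\mu)e^{-\mu}$ for each $\a$.
\end{theorem}

Let $f_d=\l^d/(d!\,(e^\l-1-\l))$ for $d\ge2$. This distribution has mean $k$, and $\r=2f_2/k$. Define
\[
g(t)=\sum_{d\ge2}f_dt^d,\qquad \bar g(t)=\frac{t^2}{k-1-(k-2)t}.
\]
Define a continuous function $L$ on $[0,1]$ by
\begin{equation}\label{Ldef}
L(t)=\log\frac{2(1+v^k)^{k-1}}{(1+v^{k-1})^k},\qquad\text{where }t=\frac{1-v^{k-1}}{1+v^{k-1}},\quad v\in[0,1].
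\end{equation}
Putting $v=e^{-2x}$, this reads $L(\tanh(k-1)x)=(k-1)\log\cosh kx-k\log\cosh(k-1)x$.

\begin{lemma}\label{ineq}
\begin{enumerate}[(i)]
\item $f_2<1/(k-1)$, and $g(t)<\bar g(t)$ for $0<t<1$.
\item $\log(1+\bar g(t))\le L(t)$ for $0\le t\le1$.
\item $\log(1+\bar g(t))$ is a convex function of $t^2\in[0,1]$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{app}. Part (i) gives $(k-1)\r<2/k<1$ and $\r<1/3$.

The function $\mu/(1-e^{-\mu})^{k-1}$ has positive derivative whenever $(k-1)\mu/(e^\mu-1)<1$, and so on $[\l,\infty)$. Thus Theorem \ref{size} applies for $d$ near $\k$, and $d=\k$ corresponds to $\mu=\l$. The limit of $M/N_\a$ is $\mu(e^\mu-1)/(e^\mu-1-\mu)$, which is strictly increasing and equals $k$ at $\mu=\l$. The core grows with $m$. We can therefore choose $m_\pm=\k n+o(n)$ and $\eta_n\to0$ such that w.h.p. $\ex(m_-)<0$, $\ex(m_+)>R$, and
\begin{equation}\label{typ}
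|M-p\k n|\le\eta_nn,\qquad|N_\a-p\k n/k|\le\eta_nn\quad(\a\in[k])
\end{equation}
for all $m_-\le m\le m_+$. For $m$ in this range define the event
\[
\cE_m=\{\ex(m)=R,\;\;c_m\text{ is in the core of }G_m,\;\text{ and \eqref{typ} holds for }G_m\}.
\]
W.h.p. at least one $\cE_m$ occurs, namely at the first time after $m_-$ when the excess reaches $R$.

{\em In Sections \ref{deps} and \ref{sols} we condition on $\cE_m$ and on $M,N_1,\dots,N_k$.} All estimates are uniform in these parameters. The matrix $A$ is restricted to the core of $G_m$. We number the core clauses $1,\dots,M$ in {\em reverse} order of arrival, write $m=m_1>m_2>\dots>m_M$ for their arrival times, and put $D=\{1,\dots,2R\}$.

If the core is replaced by any other with the same arrival times, the same questions and minimum degree at least two, then the peeling is unchanged. Consequently the maps $q_\a$ from core clauses to core questions are independent, and each is uniform among the maps whose fibres all have size at least two. By symmetry, $\{m_2,\dots,m_M\}$ is a uniform $(M-1)$-subset of $[m-1]$, independent of these maps. The bits $s_c$ are uniform and independent of everything else.

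The degrees in part $\a$ are distributed as independent Poisson variables conditioned to be at least two, given that their sum is $M$. If the parameter is chosen to make the expected sum $M$, then it tends to $\l$, and by the local limit theorem the sum is $M$ with probability $\Omega(n^{-1/2})$. So by Chebyshev's inequality, w.h.p. the empirical degree distribution of each part tends to $(f_d)$, and $\sum_q(\deg q)^2=O(n)$. We condition on such a degree sequence as well. Part $\a$ then has $M$ {\em half-edges}, which are matched to the $M$ clauses uniformly at random, independently for different $\a$. By Jensen's inequality, uniformly for $t\in[0,1]$,
\begin{equation}\label{degs}
\frac1M\sum_{q\text{ in part }\a}\log(1+t^{\deg q})\le\frac1k\log(1+g(t))+o(t^2).
\end{equation}

We also use a standard change of measure. Take a word of length $M$ over a fixed finite alphabet, with empirical distribution $\mu$, and permute it uniformly at random. Let $\Pr_\nu$ refer instead to $M$ independent letters with distribution $\nu$. Under $\Pr_\nu$ the empirical distribution is $\mu$ with probability at least $n^{-O(1)}e^{-M\KL(\mu\|\nu)}$. So for every event $\cF$,
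\begin{equation}\label{tilt}
\Pr(\cF)\le n^{O(1)}e^{M\KL(\mu\|\nu)}\,\Pr_\nu(\cF).
\end{equation}

\section{Linear dependencies: First moment calculations}\label{deps}

\begin{lemma}\label{smalldep}
There is $\e_0>0$ such that w.h.p. every nonzero dependency modulo 2 has more than $\e_0M$ nonzero entries.
\end{lemma}

\begin{proof}
If $\ell$ clauses form a dependency, then in each part their half-edges split into $\ell/2$ pairs, each at a single question. There are $O(n)$ possible pairs. So for a suitable constant $b$, the expected number of such sets is at most
\[
\binom M\ell\brac{\binom{bn}{\ell/2}\Big/\binom M\ell}^k\le\brac{O(\ell/n)}^{\ell/2},
\]
using $k\ge3$. If $\e_0$ is small, the sum over even $\ell$ with $2\le\ell\le\e_0M$ is $o(1)$.
\end{proof}

Let $\d_0=0$ and $\d_j=n^{-1/3^j}$ for $j\ge1$.

\begin{lemma}\label{equi}{\bf (Equidistribution of large dependencies.)}
Fix $j\ge1$. W.h.p. every dependency modulo $2^j$ which is nonzero modulo 2 takes each value of $\Z/2^j\Z$ on between $(2^{-j}-\d_j)M$ and $(2^{-j}+\d_j)M$ core clauses.
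\end{lemma}

\begin{proof}
We use induction on $j$. Put $Q=2^j$. Let $\mu$ be the empirical distribution of a vector $y\in(\Z/Q\Z)^M$, and let $\bar\mu$ be its reduction modulo $Q/2$. By induction we need only consider those $\mu$ for which each value of $\bar\mu$ is within $\d_{j-1}$ of $2/Q$. For $0\le i<Q/2$ write
\[
\mu(i)=\bar\mu(i)\frac{1+b_i}2,\qquad\mu(i+Q/2)=\bar\mu(i)\frac{1-b_i}2.
\]
When $j=1$ we may assume that $b_0<1-2\e_0$, by Lemma \ref{smalldep}.

Define $x_i\in[-\infty,\infty]$ by $b_i=\tanh kx_i$, and put
\[
t_i=\tanh(k-1)x_i,\qquad\nu(i)=\frac{1+t_i}Q,\qquad\nu(i+Q/2)=\frac{1-t_i}Q,\qquad t=\Big(\frac2Q\sum_it_i^2\Big)^{1/2}.
\]
By the chain rule,
\begin{align}
\Ent(\mu)+k\KL(\mu\|\nu)&=\log Q-\sum_i\bar\mu(i)L(|t_i|)+O(\d_{j-1})\nonumber\\
&\le\log Q-\log(1+\bar g(t))+O(\d_{j-1}).\label{chain}
\end{align}
{\bf Explanation:} Given the residue $i$, the entropy of $\mu$ is $\log2-kx_ib_i+\log\cosh kx_i$, and its divergence from $\nu$ is $x_ib_i-\log\cosh kx_i+\log\cosh(k-1)x_i$. The first plus $k$ times the second is $\log2-L(|t_i|)$. The case $x_i=\pm\infty$ follows by continuity. The inequality comes from Lemma \ref{ineq}(ii) and (iii).

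The sum of $d$ independent samples from $\nu$ is zero with probability $Q^{-1}\sum_\chi\hat\nu(\chi)^d$, where $\chi$ runs over the characters of $\Z/Q\Z$. By Parseval's identity, $\sum_{\chi\ne1}|\hat\nu(\chi)|^2=t^2$. So for $d\ge2$ this probability is at most $(1+t^d)/Q$.

For $d=3$ we can improve this to $(1+t^3/\sqrt2)/Q$, unless $j=1$ and $b_0>0$. If $j=1$ and $b_0\le0$, the probability is $(1-t^3)/2$. If $j\ge2$, then $\nu$ is uniform modulo $Q/2$, so the nontrivial characters with $\hat\nu(\chi)\ne0$ are not real. They come in conjugate pairs, whence $|\hat\nu(\chi)|\le t/\sqrt2$.

There are at most $e^{M\Ent(\mu)}$ vectors with distribution $\mu$. Apply \eqref{tilt} in each part, and use \eqref{degs}, \eqref{chain} and $M-\sum_\a N_\a=R$. The expected number of dependencies with distribution $\mu$ is at most
\begin{equation}\label{EXmu}
n^{O(1)}Q^R\exp\brac{O(\d_{j-1}n)-M\brac{\log\frac{1+\bar g(t)}{1+g(t)}-o(t^2)}}.
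\end{equation}
When the improvement for $d=3$ applies, there is a further factor $e^{-\Omega(t^3n)}$.

If $t\le1-2\e_0$, the logarithm in \eqref{EXmu} is $\Omega(t^2)$ by Lemma \ref{ineq}(i) and compactness. This covers the case $j=1$, $b_0>0$, because then $t\le b_0$. If $t>1-2\e_0$, the logarithm is nonnegative and we use the further factor. In all cases the expectation is at most
\[
\exp\brac{O(R+\d_{j-1}n)-\Omega(t^2n)}.
\]

Finally, $|b_i|\le2|t_i|=O(t)$. So if some value of $\mu$ differs from $1/Q$ by more than $\d_j$, then $t=\Omega(\d_j)$. As $R+\d_{j-1}n=o(\d_j^2n)$ and there are $n^{O(1)}$ choices of $\mu$, the lemma follows.
\end{proof}

\section{Solutions of the homogeneous system}\label{sols}

Let $x$ assign an element of $GF(2)$ to each core question. We say that $x$ {\em violates} the clause $c$ if $A_cx=1$, and that $x$ is {\em trivial} if it is constant on each part. Its bias in part $\a$ is
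\[
b_\a=\frac1M\sum_{q\text{ in part }\a}(-1)^{x_q}\deg q.
\]
Let $\e>0$ be a sufficiently small constant. We call $x$ {\em balanced} if $|b_\a|\le\e$ for all $\a$, and {\em polarised} if $|b_\a|\ge1-\e$ for all $\a$.

\subsection{Large solutions}

\begin{lemma}\label{large}
W.h.p. the following hold.
\begin{enumerate}[(i)]
\item Every $x$ which violates at most $3R$ clauses is balanced or polarised.
\item Every balanced $x$ violates more than $\sqrt{\log n}$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $I$ of clauses. We bound the expected number of $x$ which violate no clause outside $I$.

(i) Fix the biases. For each $\a$ choose $v_\a\in[0,1]$ with $|b_\a|=(v_\a+v_\a^{k-1})/(1+v_\a^k)$, and let $t_\a$ correspond to $v_\a$ as in \eqref{Ldef}. Let $\mu_\a$ be the distribution of the values of $x$ on the half-edges of part $\a$. The minority value has frequency $p_\a=(1-|b_\a|)/2$, so the number of choices for $x$ in this part is at most $t_\a^{-p_\a M}\prod_q(1+t_\a^{\deg q})$. Let $\nu_\a$ give the minority value probability $(1-v_\a)/2$. Our choices ensure that $p_\a/(1-p_\a)=t_\a(1-v_\a)/(1+v_\a)$, from which
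\[
-p_\a\log t_\a+\KL(\mu_\a\|\nu_\a)=\log\frac{1+v_\a^{k-1}}{1+v_\a^k}=\frac{\log2-L(t_\a)-\log(1+v_\a^k)}k.
\]
Under the measures $\nu_\a$ the clauses are satisfied independently, each with probability at most $(1+\prod_\a v_\a)/2$. By \eqref{degs} and \eqref{tilt}, the expected number of $x$ with these biases is at most $2^{|I|}e^{M(\Psi+o(1))}$, where
\[
\Psi=\frac1k\sum_\a\Big[\log(1+g(t_\a))-L(t_\a)\Big]+\Big[\log\Big(1+\prod_\a v_\a\Big)-\frac1k\sum_\a\log(1+v_\a^k)\Big].
\]
By Lemma \ref{ineq}, each bracket in the sum is nonpositive, and is negative unless $v_\a\in\{0,1\}$. The last bracket is nonpositive by H\"older's inequality, and is negative if one $v_\a$ is 0 and another is 1. So the continuous function $\Psi$ is negative on $[0,1]^k$ except at $(0,\dots,0)$ and $(1,\dots,1)$. Hence the expected number of $x$ which are neither balanced nor polarised is $2^{|I|}e^{-\Omega(n)}$. There are only $e^{O(\log^3n)}$ sets $I$ with $|I|\le3R$.

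(ii) Now take $\nu_\a=\mu_\a$ in \eqref{tilt}. A given balanced $x$ violates no clause outside $I$ with probability at most
\[
n^{O(1)}2^{|I|-M}\exp\Big(M\prod_\a|b_\a|\Big)\le n^{O(1)}2^{|I|-M}\exp\Big(\e M\sum_\a b_\a^2\Big).
\]
For a uniformly random $x$ the $b_\a$ are independent and sub-Gaussian, with variance proxy at most $M^{-2}\sum_q(\deg q)^2=O(1/n)$. So for small $\e$ the average of the last exponential over all $x$ is $O(1)$. The expected number of balanced $x$ is thus at most $n^{O(1)}2^{|I|-R}$. The sum over the sets with $|I|\le\sqrt{\log n}$ is $o(1)$.
\end{proof}

\subsection{Small solutions}

A set $S$ of core questions is {\em closed} if no clause outside $D$ contains exactly one member of $S$. Its {\em weight} is $\sum_{q\in S}\deg q$.

\begin{lemma}\label{small}
W.h.p. the following hold.
\begin{enumerate}[(i)]
\item Every closed set of weight at most $k\e M$ is a union of link sets of cycles of the core.
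\item The cycles of the core have disjoint clause sets, avoid $D$, and have total length at most $\log\log n$.
\end{enumerate}
Moreover, the number $Z$ of cycles of odd length converges in distribution to $Po(\phi)$.
\end{lemma}

\begin{proof}
Consider sets with weight $h_\a$ in part $\a$, where $h=\sum_\a h_\a\le k\e M$. Below, $\xi$ denotes a factor $\exp(O(\sqrt\e)h+o(h))$, and parts with $h_\a=0$ contribute a factor 1.

Each part has $(\r/2+o(1))M$ questions of degree two. For $0<x\le1$ the number of choices in part $\a$ is at most $x^{-h_\a}\exp((\r/2+o(1))Mx^2+Mx^3)$. Taking $x^2=h_\a/(\r M)$, the number of sets is at most
\begin{equation}\label{sets}
\xi\prod_\a\brac{\frac{e\r M}{h_\a}}^{h_\a/2}.
\end{equation}
The half-edges of a given set are sent to independent uniform $h_\a$-subsets of the clauses. Put $z_\a^2=h_\a/((k-1)M)$. The number of placements for which the set is closed is at most
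\begin{equation}\label{place}
\prod_\a z_\a^{-h_\a}(1+z_\a)^{2R}\cdot\Big(\prod_\a(1+z_\a)-\sum_\a z_\a\Big)^M\le\xi\prod_\a\brac{\frac{e(k-1)M}{h_\a}}^{h_\a/2}.
\end{equation}
Here we used $\sum_{\a<\b}z_\a z_\b\le\frac{k-1}2\sum_\a z_\a^2=h/(2M)$ and $R\sum_\a z_\a=o(h)$. The total number of placements is $\prod_\a\binom M{h_\a}\ge\prod_\a(eM/h_\a)^{h_\a}/(\xi\cdot O(h^{k/2}))$. Combining this with \eqref{sets} and \eqref{place}, and summing over the $h_\a$,
\begin{equation}\label{tail}
\E(\text{number of closed sets of weight }h)\le O(h^{2k})\,\xi\,((k-1)\r)^{h/2}=O(\vartheta^h)
\end{equation}
for a constant $\vartheta<1$, provided $\e$ is small.

Next let $h$ be fixed. Suppose a closed set has $l$ questions, and meets $l'$ clauses outside $D$ and $l''$ clauses in $D$. Then $2l\le h$ and $2l'+l''\le h$. The expected number of such sets is $O(n^{l+l'-h}R^{l''})$, which is $o(1)$ unless $2l=2l'=h$. In that case the set is the union of the link sets of disjoint cycles which avoid $D$. Together with \eqref{tail}, this shows that w.h.p. every closed set of weight at most $k\e M$ has this form, and has weight at most $\log\log n$. This proves (i).

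The indicator of the link set of any cycle violates no clause, and has $b_\a\ge1-2\r-o(1)>1/4$ for all $\a$. By Lemma \ref{large}(i) it is polarised. So the link set has weight at most $k\e M/2$, and hence at most $\log\log n$. Unions of link sets are closed. Adding the cycles one at a time, and applying the previous paragraph to each union, we obtain (ii).

The links of a cycle of length $\ell$ can be assigned to players in $(k-1)^\ell+(-1)^\ell(k-1)$ ways. Two given clauses share a question of degree two in a given part with probability $(\r+o(1))/M$. So for fixed $\ell$, the expected number of cycles of length $\ell$ tends to
\[
\frac{\r^\ell\brac{(k-1)^\ell+(-1)^\ell(k-1)}}{2\ell}.
\]
The same count for tuples of disjoint cycles shows that the joint factorial moments tend to the corresponding products, while tuples of distinct overlapping cycles contribute $O(1/n)$. Thus the numbers of cycles of different fixed lengths are asymptotically independent and Poisson. By \eqref{tail} and (ii), a cycle longer than $\ell_0$ exists with probability $O(\vartheta^{\ell_0})+o(1)$. Summing over odd $\ell$ gives \eqref{phi}.
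\end{proof}

\subsection{The rank of the core}

Let $B$ be the set of core clauses which lie on no cycle, and let $U$ be the set of core questions which are not links. By Lemma \ref{small}, w.h.p. $D\subseteq B$ and $|B|-|U|=R$. Let $\Lambda$ be the lattice of integer dependencies of the core, and let $W$ be its space of dependencies modulo 2.

\begin{lemma}\label{base}
W.h.p. the following hold.
\begin{enumerate}[(i)]
\item $B\setminus D$ is stiff, and every question of $U$ occurs in it.
\item The matrix $A_{B\setminus\{1\}}$ has rank $|U|-(k-1)$ over $GF(2)$.
\item $r=\rank\Lambda$ satisfies $r=R+O(\log\log n)$, and $\dim W=r+Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in GF(2)^U$ violates no clause of $B\setminus D$, and extend it by zero on the links. It violates at most $3R$ core clauses, so it is balanced or polarised.

Suppose it is polarised, and let $x_0$ be the trivial vector given by the majority value in each part. The vectors $Ax$ and $Ax_0$ differ in at most $k\e M/2$ entries, and $Ax_0$ is constant, so $Ax_0=0$. Let $S=\{u\in U:x(u)\ne x_0(u)\}$. Each clause of $B\setminus D$ contains an even number of members of $S$, and each cycle clause contains two links. So $S$ together with all the links is a closed set, of weight at most $k\e M$. By Lemma \ref{small}(i), $S$ is empty.

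Thus $x$ is balanced, or is trivial on $U$. A vector which vanishes on some part is not balanced. This gives stiffness. It also gives the rest of (i), as otherwise we could take $x$ to be a unit vector.

If $x$ violates no clause of $B\setminus\{1\}$, then it violates at most $1+\log\log n$ core clauses, and by Lemma \ref{large}(ii) it is not balanced. The trivial solutions form a space of dimension $k-1$, and (ii) follows.

The rank over $\mathbb Q$ is at least the rank over $GF(2)$. So over either field, a solution of $Ax=0$ on the core is the sum of a solution which is constant on each part and a solution supported on the links. The latter satisfies $x(v_i)+x(v_{i+1})=0$ around each cycle. Let $Z'$ be the number of even cycles. The solution space has dimension $k-1+Z'$ over $\mathbb Q$, and $k-1+Z'+Z$ over $GF(2)$. Since $A$ has $R$ more rows than columns, $r=R+k-1+Z'$ and $\dim W=r+Z$.
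\end{proof}

\section{Joint distribution of the hitting times}\label{joint}

\subsection{Removing the conditioning}

\begin{lemma}\label{first}
We have $\sum_m\Pr(\cE_m)=1+o(1)$, and uniformly over all events $\cF$,
\[
\Pr(\cF)=\sum_m\Pr(\cE_m)\Pr(\cF\mid\cE_m)+o(1).
\]
\end{lemma}

\begin{proof}
We first show that, given $\cE_m$, w.h.p. $\ex(m')<R$ for all $m'<m$. The core of $G_{m'}$ lies in the core of $G_m$, omits clause 1, and contains each cycle either entirely or not at all. Removing the cycles from it does not decrease its excess, and leaves a set $B'\subseteq B\setminus\{1\}$. The empty set has excess 0, so suppose that $B'$ is nonempty.

Because of the trivial solutions, the dependencies of $B'$ modulo 2 form a space whose dimension is at least $k-1$ plus the excess of $B'$. They are also dependencies of $B\setminus\{1\}$, and by Lemma \ref{base}(ii) these form a space of dimension $(R-1)+(k-1)$. So $B'$ has excess at most $R-1$, as required.

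Thus, given $\cE_m$, w.h.p. $m$ is the least index whose event occurs. The events ``$m$ is the least such index'' are disjoint, and their union has probability $1-o(1)$. Both statements follow.
\end{proof}

\subsection{Going back through the process}\label{back}

Condition on $\cE_m$ again. Let $\Lambda_i$ and $W_i$ consist of the members of $\Lambda$ and $W$ which vanish on the core clauses $1,\dots,i$. For $i\ge1$ these are the dependencies of $G_{m_i-1}$. Let $\iG$ be the least $i\ge0$ such that $\Lambda_i$ has no odd member, and define $\iC$ in the same way from $W_i$. Then $\iG\le\iC$, and if $\iG\ge1$,
\begin{equation}\label{times}
\tG=m_{\iG},\qquad\tC=m_{\iC}.
\end{equation}

We compare this with the following model. Fix $K\ge1$ and let $Z$ have distribution $Po(\phi)$. Given $Z$, let $(\xi_l,\zeta_l)$, $l\ge1$, be independent and Haar uniform in $\Z_2^K\times GF(2)^Z$. Let $s^*$ be an independent uniform vector in $GF(2)^{K+Z}$. Put
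\begin{align*}
\Lambda_i^*&=\{y\in\Z_2^K:\;y\cdot\xi_l=0\text{ for all }l\le i\},\\
W_i^*&=\{y\in GF(2)^{K+Z}:\;y\cdot(\xi_l\bmod2,\;\zeta_l)=0\text{ for all }l\le i\}.
\end{align*}
Reducing modulo 2 and appending $Z$ zeros maps $\Lambda_i^*$ to a subspace $\bar\Lambda_i^*$ of $W_i^*$. Let $\iG^*$ and $\iC^*$ be the least $i\ge0$ for which $s^*$ is orthogonal to $\bar\Lambda_i^*$ and to $W_i^*$, respectively. Both are finite almost surely. Put $J_K=\iC^*-\iG^*$.

\begin{lemma}\label{limit}
As $K\to\infty$, $J_K$ converges in total variation to a finite random variable $J$. Given $\cE_m$, the difference $\iC-\iG$ converges in distribution to $J$, and w.h.p. $R/2\le\iG\le\iC\le2R$.
\end{lemma}

\begin{proof}
Condition on the core without its numbering. W.h.p. it satisfies Lemma \ref{base}(iii), and Lemma \ref{equi} for any fixed range of $j$. The numbering is now a uniformly random order. For $i\le2R$, given the first $i$ clauses, clause $i+1$ is within total variation distance $O(R/n)$ of a uniform core clause.

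Let $\bar\Lambda_i\subseteq W_i$ be the reduction of $\Lambda_i$ modulo 2. As $\Lambda_i$ is the kernel of an integer matrix, $\dim\bar\Lambda_i=\rank\Lambda_i$. If some member of $\bar\Lambda_i$ is nonzero on clause $i+1$, then $\rank\Lambda_i$ and $\dim W_i$ both drop by exactly one at the next step. The probability that this fails is the average over $y\in\bar\Lambda_i$ of $\E(-1)^{y(i+1)}$. By Lemma \ref{equi} with $j=1$, this is at most $2^{-\rank\Lambda_i}+O(\d_1)$. Put $i_0=r-K$. Summing over the first $i_0$ steps, with probability at least $1-2^{-K}-o(1)$ we have
\[
\rank\Lambda_{i_0}=K,\qquad\dim W_{i_0}=K+Z.
\]
Assume this. Choose a basis $y_1,\dots,y_K$ of $\Lambda_{i_0}$, and extend its reduction to a basis of $W_{i_0}$ by $w_1,\dots,w_Z$. To a core clause $c$ attach the vector
\[
(y_1(c),\dots,y_K(c);\;w_1(c),\dots,w_Z(c))\in\Z_2^K\times GF(2)^Z.
\]

The value of a nontrivial character of $(\Z/2^j\Z)^K\times GF(2)^Z$ at this vector is $\exp(2\pi\sqrt{-1}\,y(c)/2^j)$, where
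\[
y=\sum_l a_ly_l+2^{j-1}\sum_l a_l'w_l,\qquad a_l\in\Z/2^j\Z,\quad a_l'\in\{0,1\},
\]
and not all the coefficients are zero. This $y$ is a dependency modulo $2^j$. It is nonzero, because the basis vectors are independent modulo 2. Write $y=2^{j'}y'$ with $j'<j$ and $y'\not\equiv0\pmod2$. Then $y'$ is a dependency modulo $2^{j-j'}$, and by Lemma \ref{equi} the character has average $o(1)$ over the core.

It follows that the vectors attached to any fixed number of the clauses $i_0+1,i_0+2,\dots$ converge jointly to independent Haar uniform vectors. The parities $y_l\cdot s$ and $w_l\cdot s$ form an independent uniform vector. By Lemma \ref{small}, $Z$ converges to $Po(\phi)$.

With probability $1-2^{-K}$ some $y_l$ is odd. In that case $\iG>i_0$, and $(\iG-i_0,\iC-i_0)$ is obtained from these data by the rule which gives $(\iG^*,\iC^*)$ in the model. Here we use the fact that the kernels of an integer matrix over $\Z$ and over $\Z_2$ have the same reduction modulo 2.

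This rule is locally constant outside a null set. Indeed, $W_i^*$ depends only on the data modulo 2. Almost surely the matrix with rows $\xi_1,\dots,\xi_i$ has rank $\min(i,K)$, and its kernel modulo 2 is then unchanged by a sufficiently small 2-adic perturbation. By the continuous mapping theorem,
\[
\limsup_{n\to\infty}d_{TV}(\iC-\iG,\;J_K)\le2^{1-K},
\]
where $d_{TV}$ is the total variation distance between the distributions.

As $K$ is arbitrary, the distributions of the $J_K$ form a Cauchy sequence, and $\iC-\iG$ converges to their limit. The argument also shows that $\iG-r$ and $\iC-r$ are bounded in probability. Since $r=R+O(\log\log n)$, the last statement follows.
\end{proof}

\begin{lemma}\label{zero}
$\Pr(J=0)$ equals the right hand side of \eqref{result}.
\end{lemma}

\begin{proof}
We work in the model. The event $\iG^*=0$ has probability $2^{-K}$, and almost surely $\iG^*\le K$. Let $1\le u\le K$ and $i=K-u$. Almost surely $\dim\bar\Lambda_i^*=u$.

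We have $\iG^*=\iC^*=i+1$ if and only if $s^*$ is orthogonal to $W_{i+1}^*$ but not to $\bar\Lambda_i^*$. This says that $s^*$ and $(\xi_{i+1}\bmod2,\zeta_{i+1})$ define the same functional on $W_i^*$, and that this functional is nonzero on $\bar\Lambda_i^*$. The two functionals are independent and uniform, so the probability is
\[
(1-2^{-u})\;\E\,2^{-\dim W_i^*}.
\]
Now $W_i^*$ is the kernel of a uniform $(K-u)\times(K+Z)$ matrix over $GF(2)$. Given $Z=z$, the expectation therefore tends to $a(u+z)$ as $K\to\infty$, by \eqref{pi}. It is at most $2^{-u}$, so we may sum over $u$ and $z$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorems \ref{TH1} and \ref{TH2}}

By Lemma \ref{first} it suffices to argue conditionally on $\cE_m$, uniformly in $m$.

\paragraph{Theorem \ref{TH2}(i).} W.h.p. $1\le\iG\le2R$. Then $C=\{\iG,\iG+1,\dots,M\}$ is a set of clauses of $G_{\tG}$ with an odd integer dependency. It is the union of all the cycles of the core and a set $B'$ with $B\setminus D\subseteq B'\subseteq B$. By Lemma \ref{base}(i), $B'$ is stiff and its question set is $U$. Theorem \ref{det} gives a refutation, so $\tQ\le\tG$. The reverse inequality always holds.

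\paragraph{Theorem \ref{TH2}(ii).} Given $M$, the arrival times are independent of $(\iG,\iC)$. The gaps $m_i-m_{i+1}$, $i\le2R$, are jointly within total variation distance $o(1)$ of independent geometric variables with success probability $M/m=p+o(1)$. By \eqref{times}, $\tG-\tC$ is the sum of $\iC-\iG$ of these gaps. Now apply (i) and Lemmas \ref{limit} and \ref{zero}.

\paragraph{Theorem \ref{TH1}.} W.h.p. $m_{2R}\le\tC\le\tQ\le m$, and $m-m_{2R}=O(R)$. As $m=\k n+o(n)$, both $\tC/n$ and $\tQ/n$ tend to $\k$ in probability. This proves the first two statements.

By \eqref{times}, $m-\tC$ is the sum of $\iC-1$ gaps, and w.h.p. $\iC\ge R/2$. A sum of at least $R/2-1$ independent geometric variables with the above parameter takes any given value with probability $O(R^{-1/2})$. Hence $\max_t\Pr(\tC=t)\to0$, first given $\cE_m$ and then unconditionally. For every $t$ and every constant $b$,
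\[
\Pr(\tC\le t<\tQ)\le\Pr(\tQ-\tC>b)+b\max_{t'}\Pr(\tC=t').
\]
Letting $n\to\infty$ and then $b\to\infty$, and using Theorem \ref{TH2}(ii), we obtain the last statement. \qed

\section{Further comments}

The refutation in Theorem \ref{det} comes from a separability theorem, and the proof gives no bound on its length. Our results therefore do not say how far $\om^*(G_m)$ lies below 1 above the threshold. The behaviour of the value of heavily overconstrained games was raised in \cite{BHKN}, and we do not resolve it here.

We expect $\tC$ to have Gaussian fluctuations of order $\sqrt n$, in which case the largest probability of pseudotelepathy should be of order $n^{-1/2}$. We have proved only that it tends to zero.

\section{Appendix. Proof of Lemma \ref{ineq}}\label{app}

\paragraph{Part (i).} Let $\Pr(Y=i)=f_{i+2}$ for $i\ge0$, and let $Y'$ be geometric on $\{0,1,\dots\}$ with the same mean $k-2$. Then $g(t)=t^2\,\E t^Y$ and $\bar g(t)=t^2\,\E t^{Y'}$.

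The ratio $\Pr(Y=i)/\Pr(Y'=i)$ is log-concave in $i$ and tends to zero. So it is at least 1 precisely on a nonempty finite interval $[i_1,i_2]$. If $i_1=0$, then $Y'$ would strictly dominate $Y$, which is impossible as the means agree. Thus $i_1\ge1$, and $f_2<\Pr(Y'=0)=1/(k-1)$.

For $0<t<1$ let $l(i)$ be the linear function which agrees with $t^i$ at $i_1$ and $i_2$, taking the tangent if $i_1=i_2$. By strict convexity,
\[
\brac{\Pr(Y=i)-\Pr(Y'=i)}\brac{t^i-l(i)}\le0
\]
for all $i\ge0$, with strict inequality at $i=0$. Summing, and using $\E l(Y)=\E l(Y')$, gives $\E t^Y<\E t^{Y'}$.

\paragraph{Part (ii).} Let $v$ be as in \eqref{Ldef} and put $w=v^{k-1}$. Then
\[
1+\bar g(t)=\frac2{1+w}\brac{1-\frac{(k-1)w(1-w)}{1+(2k-3)w}}.
\]
By Bernoulli's inequality,
\[
e^{L(t)}=\frac2{1+w}\brac{1-\frac{w(1-v)}{1+w}}^{k-1}\ge\frac2{1+w}\brac{1-\frac{(k-1)w(1-v)}{1+w}}.
\]
It remains to check that $(1-v)(1+(2k-3)w)\le1-w^2$. For $v<1$ this is equivalent to
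\[
(2k-3)\,v^{k-1}\le v+v^2+\dots+v^{2k-3},
\]
which is the inequality of arithmetic and geometric means.

\paragraph{Part (iii).} Put $z=k-1-(k-2)t$. The derivative of $\log(1+\bar g(t))$ with respect to $t^2$ is
\[
\frac{z+k-1}{2z}\cdot\frac1{z+t^2}.
\]
If $k\ge4$, both factors are positive and nondecreasing for $t\in[0,1]$. If $k=3$, the expression is $(4-t)/(2(2-t)(2-t+t^2))$, whose derivative in $t$ has the sign of $12(1-t)^2+t^2(3-2t)>0$. \qed

\end{document}
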